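\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}

\title[Periods of cellular automata associated with Yang--Baxter maps]
{Periods of Cellular Automata associated with Yang--Baxter Maps over $\F_{2^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cellular automata with helical boundary condition whose local rule is a Yang--Baxter map on a finite set. For the rules which Araoka and Tokihiro built from bijections of a field of order $q=2^n$, we prove their conjecture that every period divides $q$. The bound is attained for every $n$, by exactly $|\GL_n(\F_2)|$ rules, which we write down. For an arbitrary bijective Yang--Baxter map on a finite set, the periods are bounded independently of the system size if and only if the map is non-degenerate.
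\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cellular automata in terms of Yang--Baxter maps}

The time evolution of the box-ball system \cite{TS} is produced by a carrier which visits the sites from left to right. Its interaction with one site is a combinatorial $R$ matrix \cite{FOY,HKT}, and so a set-theoretic solution of the Yang--Baxter equation in the sense of \cite{Dr}. Any such solution $R:X\times X\to X\times X$ on a finite set $X$ gives a cellular automaton in the same way. The sites $x_1,\dots,x_N$ are updated by
\begin{equation}\label{eq:evol}
R\bigl(x_i(t),y_{i-1}(t)\bigr)=\bigl(x_i(t+1),y_i(t)\bigr)\qquad(1\le i\le N),
\end{equation}
where $y_i(t)$ is the carrier. Under the \emph{helical boundary condition}
\begin{equation}\label{eq:helical}
y_0(t+1)=y_N(t),
\end{equation}
the carrier leaving at the right end is used again in the next step.

Araoka and Tokihiro \cite{AT} studied this automaton for $X=\F_q$, $q=2^n$, and
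\begin{equation}\label{eq:Rf}
R_f(x,y)=\bigl(y+f(x+y),\ x+f(x+y)\bigr),\qquad f:\F_q\to\F_q .
\end{equation}
This form is modelled on an ultradiscrete Yang--Baxter map. We call $f$ a \emph{solution} if it is bijective and $R_f$ satisfies the Yang--Baxter equation. An exhaustive computation in \cite{AT} gives $16$, $736$ and $269056$ solutions for $q=4$, $8$ and $16$. Although there are $q^{N+1}$ states, the periods turn out to be very short.

\begin{theorem}[\cite{AT}]
Let $q\le 8$ and let $f$ be a solution. For every $N$, the period of every state divides $q$.
\end{theorem}

The proof goes through the solutions type by type. On the basis of simulations for $q=16$, the same statement is conjectured for all $q=2^n$ in \cite[Conjecture 9]{AT}. That paper also suggests that the bijectivity of $f$ is necessary for this behaviour.

\subsection{The general case}

We prove the conjecture, and we determine when its bound is attained. The results are as follows (Theorems \ref{thm:criterion} and \ref{thm:period}).

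\begin{itemize}
\item For every solution $f$ and all $n$ and $N$, every period divides $q$. If $N$ is odd and $n\ge2$, every period divides $q/2$.

\item For even $N$, exactly $|\GL_n(\F_2)|$ solutions admit the period $q$. They are given by one formula, up to the choice of a basis. For odd $N\ge3$ and $n\ge3$, exactly $2|\GL_n(\F_2)|$ solutions admit the period $q/2$.

\item If $f$ is not bijective, the periods are unbounded as $N$ varies. More generally, a bijective Yang--Baxter map on a finite set has bounded periods if and only if it is non-degenerate.
\end{itemize}

The second item explains four entries of the numerical table \cite[Table 1]{AT}. For $q=8,16$, the numbers of rules with the longest period are found there to be $168$, $20160$ for even $N$, and $336$, $40320$ for odd $N$.

Here is an example with $q=8$. Write the elements as $0,1,\dots,7$, with binary addition without carry, and take
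\begin{equation}\label{eq:example}
f=\begin{pmatrix}0&1&2&3&4&5&6&7\\6&7&4&5&0&1&3&2\end{pmatrix}.
\end{equation}
Each line shows the sites, followed by the incoming carrier.
\[
\begin{array}{rcc}
 & \qquad N=4\qquad & \qquad N=3\qquad\\[1mm]
t=0: & 0163\ ;\ 0 & 016\ ;\ 0\\
t=1: & 6427\ ;\ 3 & 642\ ;\ 7\\
t=2: & 2241\ ;\ 1 & 007\ ;\ 0\\
t=3: & 4614\ ;\ 3 & 653\ ;\ 7\\
t=4: & 1072\ ;\ 0 & 016\ ;\ 0\\
t=5: & 7536\ ;\ 3 & 642\ ;\ 7\\
t=6: & 3350\ ;\ 1 & 007\ ;\ 0\\
t=7: & 5705\ ;\ 3 & 653\ ;\ 7\\
t=8: & 0163\ ;\ 0 & 016\ ;\ 0
\end{array}
\]
The periods are $q$ and $q/2$. After half a period, only the last binary digits have changed.

The proof of the conjecture shows that this last feature is general. The Yang--Baxter equation forces $f$ and the translations of $\F_q$ to generate a $2$-group. A central element of this group yields a quotient automaton on $q/2$ letters, and passing back from the quotient at most doubles the period.

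The $2$-group comes from the theory of involutive set-theoretic solutions \cite{ESS,GV,Ru}. The argument of Lemma \ref{lem:2group} is a special case of the construction of finite quotients of structure groups in \cite{CG,De}. For the criterion of boundedness we use the two permutation actions attached to a non-degenerate solution \cite{ESS,LYZ} as Lax operators, in the manner of \cite{SV}. Orbit lengths of Yang--Baxter automata with periodic boundary condition are studied in \cite{GP}. All facts that we use about Yang--Baxter maps are proved below.

\subsection{Plan of the paper}

Section \ref{sec:prelim} collects the basic identities and introduces the standard solutions. In Section \ref{sec:structure} we show that every solution is triangular, and we describe how solutions extend from $q/2$ to $q$ letters. Section \ref{sec:CA} treats the automaton and its periods. The Yang--Baxter equation for the standard solutions is checked in Appendix \ref{app:A}.

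\section{Preliminaries}\label{sec:prelim}

\subsection{Yang--Baxter maps}

Let $X$ be a finite set and $R$ a bijection of $X\times X$. We write
\[
R(x,y)=\bigl(\alpha_y(x),\beta_x(y)\bigr).
\]
The map $R$ is \emph{non-degenerate} if all $\alpha_y$ and $\beta_x$ are bijections of $X$, and \emph{degenerate} otherwise. In the non-degenerate case, $G_\alpha$ and $G_\beta$ denote the permutation groups generated by the $\alpha_y$ and by the $\beta_x$.

Maps are composed from right to left. We call $R$ a \emph{Yang--Baxter map} if
\begin{equation}\label{eq:YBE}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}\quad\text{on }X^3,
\end{equation}
where $R_{ij}$ is $R$ applied to the $i$-th and $j$-th components.

\begin{lemma}\label{lem:Lax}
If $R$ is a Yang--Baxter map and $R(x,y)=(x',y')$, then
\begin{equation}\label{eq:Lax}
\alpha_{x'}\alpha_{y'}=\alpha_y\alpha_x,\qquad
\beta_{y'}\beta_{x'}=\beta_x\beta_y .
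\end{equation}
\end{lemma}

\begin{proof}
For the first identity, apply \eqref{eq:YBE} to $(w,x,y)$ and compare the first components. For the second, apply it to $(x,y,w)$ and compare the third components.
\end{proof}

\subsection{The map $R_f$}

The multiplication of $\F_q$ does not occur in \eqref{eq:Rf}. We therefore work with an $\F_2$-vector space $A$ of dimension $n$, and put $q=2^n$. For any map $f:A\to A$, define its \emph{increment} by $g(u)=u+f(u)$. Then
\begin{equation}\label{eq:increment}
R_f(x,y)=\bigl(x+g(x+y),\ y+g(x+y)\bigr).
\end{equation}
Hence $R_f$ is an involution, preserves $x+y$, and commutes with simultaneous translation of both components. It is non-degenerate if and only if $f$ is bijective.

The next two lemmas are \cite[Propositions 1--3]{AT}.

\begin{lemma}\label{lem:feq}
$R_f$ is a Yang--Baxter map if and only if
\begin{equation}\label{eq:feq}
f\bigl(u+f(v)\bigr)=f(u)+f\bigl(u+f(v+f(u))\bigr)\qquad\text{for all }u,v\in A.
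\end{equation}
\end{lemma}

\begin{proof}
Put $u=x+y$, $v=y+z$ and
\begin{align*}
a_1&=f(v), & a_2&=f(u+a_1), & a_3&=f(v+a_2),\\
b_1&=f(u), & b_2&=f(v+b_1), & b_3&=f(u+b_2).
\end{align*}
The two sides of \eqref{eq:YBE} send $(x,y,z)$ to
\begin{gather*}
(z+a_1+a_3,\ y+a_1+a_2+a_3,\ x+a_2),\\
(z+b_2,\ y+b_1+b_2+b_3,\ x+b_1+b_3).
\end{gather*}
Equality of the third components is \eqref{eq:feq}. Equality of the first is \eqref{eq:feq} with $u$ and $v$ exchanged. These two imply equality of the second.
\end{proof}

For a solution $f$ we put
\[
c=f^{-1}(0),\qquad f_0(u)=f(u+c),\qquad g_0(u)=u+f_0(u),
\]
and call $f_0$ the \emph{normalization} of $f$. The increments are related by
\begin{equation}\label{eq:gg0}
g(u)=c+g_0(u+c).
\end{equation}

\begin{lemma}\label{lem:normal}
The map $f\mapsto(c,f_0)$ is a bijection from the set of solutions onto the set of pairs consisting of an element of $A$ and a solution fixing $0$. Moreover $f_0^2=\id$.
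\end{lemma}

\begin{proof}
Replacing $(u,v)$ by $(u+b,v+b)$ in \eqref{eq:feq} shows that $u\mapsto f(u+b)$ is a solution for every $b\in A$. This gives the first assertion. Equation \eqref{eq:feq} for $f_0$ with $v=0$ reads $f_0(u+f_0^2(u))=0$. Hence $f_0^2(u)=u$.
\end{proof}

\subsection{Standard solutions}

Let $n\ge1$, let $e_1,\dots,e_n$ be an ordered basis of $A$, and put $e_{n+1}=0$. For $u=\sum u_ie_i\ne0$, let $\nu(u)$ be the least $i$ with $u_i\ne0$. Define
\begin{equation}\label{eq:standard}
s_0(u)=\begin{cases}u+e_{\nu(u)+1}&\text{if }u\ne0,\\ 0&\text{if }u=0,\end{cases}
\qquad\qquad s(u)=s_0(u+e_1).
\end{equation}
Since $s_0$ preserves $\nu$, it is an involution. We call $s_0$ the \emph{standard involution} and $s$ the \emph{standard cycle} of the basis.

\begin{proposition}\label{prop:standard}
The maps $s_0$ and $s$ are solutions.
\end{proposition}

The proof is in Appendix \ref{app:A}.

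\begin{example}
For $n=3$ and $(e_1,e_2,e_3)=(4,2,1)$, the standard cycle is \eqref{eq:example}. It acts by
\[
0\mapsto6\mapsto3\mapsto5\mapsto1\mapsto7\mapsto2\mapsto4\mapsto0 .
\]
\end{example}

\begin{lemma}\label{lem:cycle}
The permutation $s$ is a single cycle of length $q$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\ge2$ let $A'$ be the span of $e_2,\dots,e_n$. Then $s$ exchanges $A'$ with its complement. For $u\in A'$ we have
\[
s(u)=u+e_1+e_2,\qquad s^2(u)=s_0(u+e_2).
\]
Thus the restriction of $s^2$ to $A'$ is the standard cycle of the basis $e_2,\dots,e_n$, and the claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:count}
There are $|\GL_n(\F_2)|$ standard cycles. There are $2|\GL_n(\F_2)|$ solutions whose normalization is a standard involution.
\end{lemma}

\begin{proof}
The nonzero values of $u+s_0(u)$ are $e_2,\dots,e_n$, and $e_{i+1}$ is taken $2^{n-i}$ times. So $s_0$ determines $(e_2,\dots,e_n)$. Conversely these vectors determine $\nu$, and hence $s_0$. Since $e_1=s^{-1}(0)$, the standard cycles correspond bijectively to the ordered bases.

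Given $e_2,\dots,e_n$, there are $q/2$ choices of $e_1$. The number of standard involutions is therefore $2|\GL_n(\F_2)|/q$. By Lemma \ref{lem:normal}, each is the normalization of exactly $q$ solutions.
\end{proof}

\section{Structure of solutions}\label{sec:structure}

\subsection{Triangular form}

We call a nonzero vector $a\in A$ \emph{central} for a map $f$ if
\begin{equation}\label{eq:central}
f(u+a)=f(u)+a\qquad\text{for all }u\in A.
\end{equation}
In that case $f$ induces a map $\bar f$ on $\bar A=A/\F_2a$. If $f$ is a solution, then $\bar f$ is surjective and satisfies \eqref{eq:feq}, so it is a solution as well. The vector $a$ is then also central for $f_0$, and the map $\bar f_0$ induced by $f_0$ is the normalization of $\bar f$.

\begin{theorem}\label{thm:triangular}
For $n\ge1$, every solution $f$ has a central vector. Consequently, in a suitable basis,
\begin{equation}\label{eq:triangular}
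f(u)_i=u_i+\varphi_i(u_1,\dots,u_{i-1})\qquad(1\le i\le n)
\end{equation}
with functions $\varphi_i:\F_2^{i-1}\to\F_2$.
\end{theorem}

\begin{example}
For the standard involution, $\varphi_1=0$ and $\varphi_{i+1}=u_i\prod_{j<i}(1+u_j)$.
\end{example}

\subsection{The group $G$}

Fix a solution $f$. For $y\in A$ define
\[
\sigma_y(x)=y+f_0(x+y).
\]
By Lemma \ref{lem:normal},
\begin{equation}\label{eq:sigma1}
\sigma_y^2=\id,\qquad\sigma_y(y)=y.
\end{equation}
For $R_{f_0}$ we have $\alpha_y=\beta_y=\sigma_y$. Lemma \ref{lem:Lax} gives $\sigma_{\sigma_y(x)}\sigma_{\sigma_x(y)}=\sigma_y\sigma_x$. Since all four factors are involutions, this is equivalent to
\begin{equation}\label{eq:sigma2}
\sigma_{\sigma_x(y)}\,\sigma_x=\sigma_{\sigma_y(x)}\,\sigma_y .
\end{equation}
This is Rump's cycle set identity \cite{Ru}. Let $G$ be the group generated by all $\sigma_y$.

\begin{lemma}\label{lem:2group}
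The order of $G$ is a power of $2$.
\end{lemma}

\begin{proof}
For $x\in A$ define a map of sets
\[
m_x:G\to G,\qquad m_x(\pi)=\sigma_{\pi(x)}\,\pi .
\]
By \eqref{eq:sigma1}, the permutations $m_x(\pi)$ and $\pi$ have the same value at $x$. Hence $m_x^2(\pi)=\sigma_{\pi(x)}^2\pi=\pi$.

With $u=\pi(x)$ and $v=\pi(y)$ we have
\[
m_ym_x(\pi)=\sigma_{\sigma_u(v)}\,\sigma_u\,\pi ,
\]
which is symmetric in $x$ and $y$ by \eqref{eq:sigma2}. So the $q$ maps $m_x$ define an action of $(\mathbb Z/2\mathbb Z)^q$ on the set $G$.

This action is transitive, because $\sigma_u\pi=m_{\pi^{-1}(u)}(\pi)$ and the involutions $\sigma_u$ generate $G$. Therefore $|G|$ divides $2^q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:triangular}}

Let $T$ be the group of translations $\tau_b(u)=u+b$. Since $\tau_b\sigma_y\tau_b^{-1}=\sigma_{y+b}$, the group $T$ normalizes $G$. By Lemma \ref{lem:2group}, $GT$ is a nontrivial finite $2$-group. Choose an element $\zeta\ne\id$ of its center and put $a=\zeta(0)$. Then
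\[
\zeta(u)=\zeta\tau_u(0)=\tau_u\zeta(0)=u+a .
\]
So $\zeta=\tau_a$ and $a\ne0$. The map $f=\sigma_0\tau_c$ belongs to $GT$ and therefore commutes with $\tau_a$. This is \eqref{eq:central}.

By induction on $n$, the solution $\bar f$ has the form \eqref{eq:triangular} in some basis of $\bar A$, which is empty if $n=1$. Lift this basis to $A$ and append $a$. By \eqref{eq:central}, $f(u)_n+u_n$ does not depend on $u_n$, which gives \eqref{eq:triangular}. \qed

\subsection{Extensions}

Let $a$ be central for a map $f$. After choosing a complement of $\F_2a$ and identifying it with $\bar A$, we can write
\begin{equation}\label{eq:ext}
f(u+\xi a)=\bar f(u)+\bigl(\xi+\varphi(u)\bigr)a\qquad(u\in\bar A,\ \xi\in\F_2)
\end{equation}
with a function $\varphi:\bar A\to\F_2$.

\begin{proposition}\label{prop:ext}
The map \eqref{eq:ext} is a solution if and only if $\bar f$ is a solution and, for all $u,v\in\bar A$,
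\begin{equation}\label{eq:cocycle}
\varphi(v)+\varphi\bigl(u+\bar f(v)\bigr)
=\varphi\bigl(v+\bar f(u)\bigr)+\varphi\bigl(u+\bar f(v+\bar f(u))\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The map $f$ is bijective if and only if $\bar f$ is. Substitute $u+\xi a$ and $v+\eta a$ into \eqref{eq:feq}. The components in $\bar A$ give \eqref{eq:feq} for $\bar f$. The coefficient of $a$ on each side is $\xi+\eta$ plus the corresponding side of \eqref{eq:cocycle}, since the two terms $\varphi(u)$ on the right cancel.
\end{proof}

Thus, up to a change of basis, every solution is obtained by solving $n$ successive systems of linear equations over $\F_2$.

\begin{corollary}
The number of solutions lies between $2^{q/2}$ and $2^{q+n^2}$.
\end{corollary}

\begin{proof}
For $\bar f=\id$, every $\varphi$ satisfies \eqref{eq:cocycle}. For the upper bound, there are at most $2^{n^2}$ bases, and $2^{q-1}$ maps \eqref{eq:triangular} for each of them.
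\end{proof}

A standard involution has very few extensions.

\begin{lemma}\label{lem:rigid}
Let $n\ge2$, let $f_0$ be a solution fixing $0$, and let $a$ be central for $f_0$. Suppose that $\bar f_0$ is the standard involution of a basis $\bar e_1,\dots,\bar e_{n-1}$ of $\bar A$. Let $e_1\in A$ be any lift of $\bar e_1$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $f_0$ is the standard involution of a basis beginning with $e_1$.
\item[(ii)] Some complement of $\F_2a$ contains $e_1$ and all values of $g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=n-1$. Choose lifts $b_1=e_1,b_2,\dots,b_m$ of the $\bar e_i$, put $b_{m+1}=0$, and identify their span with $\bar A$. Write $f_0$ in the form \eqref{eq:ext}. From $f_0(0)=0$ and $f_0^2=\id$ we get $\varphi(0)=0$ and $\varphi\circ\bar f_0=\varphi$. The latter means
\begin{equation}\label{eq:inv}
\varphi(w+b_{j+1})=\varphi(w)\qquad\text{if }\nu(w)=j .
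\end{equation}

Let $\nu(w)=j<i\le m$, and take $u=w+b_i$, $v=b_i$. Then
\[
u+\bar f_0(v)=w+b_{i+1},\qquad v+\bar f_0(u)=w+b_{j+1},\qquad
u+\bar f_0\bigl(v+\bar f_0(u)\bigr)=v .
\]
So \eqref{eq:cocycle} and \eqref{eq:inv} give $\varphi(w+b_{i+1})=\varphi(w)$. On the set $\{w:\nu(w)=j\}$, the function $\varphi$ is therefore invariant under adding any of $b_{j+1},\dots,b_m$. Hence it takes a constant value $\varepsilon_j$ there.

We conclude that
\[
g_0(u)=\begin{cases}b_{j+1}+\varepsilon_ja&\text{if }\bar u\ne0\text{ and }\nu(\bar u)=j,\\
0&\text{if }\bar u=0.\end{cases}
\]
Put $e_{j+1}=b_{j+1}+\varepsilon_ja$ for $1\le j<m$. If $\varepsilon_m=1$, then $f_0$ is the standard involution of the basis $e_1,\dots,e_m,a$. If $\varepsilon_m=0$, then the span of $e_1,\dots,e_m$ is a complement as in (ii).
\end{proof}

\section{Cellular automaton}\label{sec:CA}

\subsection{States and time evolution}

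Let $R$ be a bijection of $X\times X$ and let $N\ge1$. A \emph{state} is an element
\[
z=(x_1,\dots,x_N\,;\,y)\in X^{N+1}.
\]
Let $R_i$ be the map which applies $R$ to the pair $(x_i,y)$. The time evolution \eqref{eq:evol}, \eqref{eq:helical} is
\[
H=R_N\cdots R_2R_1 ,
\]
and the carrier of the state at time $t$ is $y(t)=y_0(t)$. Since $H$ is a permutation of a finite set, each state has a \emph{period}, the least $p\ge1$ with $H^pz=z$. For $R=R_f$ we write $H_f$.

\begin{remark}
In \cite{AT} the period is read from the sites alone. This makes no difference, because $H_f$ conserves $y+\sum_ix_i$.
\end{remark}

\subsection{Periods}

The first theorem holds on any finite set.

\begin{theorem}\label{thm:criterion}
Let $R$ be a bijective Yang--Baxter map on a finite set $X$.
\begin{enumerate}
\item If $R$ is non-degenerate, then for every $N$ all periods are at most $|X|\,|G_\alpha|\,|G_\beta|$.
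\item If $R$ is degenerate, then for every $k\ge1$ there is a state with $N\le|X|^k$ sites whose period exceeds $k$.
\end{enumerate}
\end{theorem}

The second gives the exact bounds for $R_f$. Its first part is \cite[Conjecture 9]{AT}.

\begin{theorem}\label{thm:period}
Let $f$ be a solution on a space of order $q=2^n$, $n\ge1$.
\begin{enumerate}
\item For every $N$, all periods of $H_f$ divide $q$.
\item If $N$ is odd and $n\ge2$, all periods divide $q/2$.
\item Let $N$ be even. A state of period $q$ exists if and only if $f$ is a standard cycle. There are $|\GL_n(\F_2)|$ such solutions.
\item Let $N\ge3$ be odd and $n\ge3$. A state of period $q/2$ exists if and only if $f_0$ is a standard involution. There are $2|\GL_n(\F_2)|$ such solutions.
\end{enumerate}
\end{theorem}

\begin{remark}
Over a field of odd characteristic, the rule considered in \cite{AT} is the involution $(x,y)\mapsto(y+f(x+y),\,x-f(x+y))$. When it is a Yang--Baxter map, Theorem \ref{thm:criterion} shows that its periods are bounded exactly when $f$ is bijective. We do not determine the optimal bound in that case.
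\end{remark}

\subsection{Operators $B$ and $P$}

Let $R$ be a non-degenerate Yang--Baxter map. To a trajectory we attach products along the rows and along the columns of its space-time pattern:
\begin{align*}
B(t)&=\beta_{x_N(t)}\cdots\beta_{x_1(t)}\in G_\beta,\\
P_i(t)&=\alpha_{y_i(t-1)}\cdots\alpha_{y_i(0)}\in G_\alpha\qquad(0\le i\le N).
\end{align*}

\begin{lemma}\label{lem:BP}
For $t\ge0$ and $1\le i\le N$,
\begin{align}
y(t+1)&=B(t)\bigl(y(t)\bigr), &
B(t+1)&=\beta_{y(t+1)}^{-1}\,B(t)\,\beta_{y(t)},\label{eq:B}\\
x_i(t)&=P_{i-1}(t)\bigl(x_i(0)\bigr), &
P_i(t)&=\alpha_{x_i(t)}^{-1}\,P_{i-1}(t)\,\alpha_{x_i(0)}.\label{eq:P}
\end{align}
\end{lemma}

\begin{proof}
The equations on the left restate \eqref{eq:evol} and \eqref{eq:helical}. Lemma \ref{lem:Lax}, applied to \eqref{eq:evol}, gives
\[
\beta_{x_i(t+1)}=\beta_{y_i(t)}^{-1}\beta_{x_i(t)}\beta_{y_{i-1}(t)},\qquad
\alpha_{y_i(t)}=\alpha_{x_i(t+1)}^{-1}\alpha_{y_{i-1}(t)}\alpha_{x_i(t)} .
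\]
Multiply the first over the sites and the second over time. Both products telescope.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

(1) The sequence $(B(t),y(t))$ is periodic, because the state is. By \eqref{eq:B} each of its terms determines the next. Its least period $k$ is therefore at most $|G_\beta|\,|X|$.

Let $j$ be the order of $P_0(k)$ in $G_\alpha$. Since $y(t+k)=y(t)$, we have $P_0(jk)=P_0(k)^j=\id$. If $P_{i-1}(jk)=\id$, then \eqref{eq:P} gives first $x_i(jk)=x_i(0)$ and then $P_i(jk)=\id$. By induction on $i$, all sites return at time $jk$, and so does the carrier.

(2) This part does not use the Yang--Baxter equation. Suppose first that some $\alpha_y$ is not bijective, and choose $x$ outside its image.

Let $k$ carriers $\mathbf y\in X^k$ pass one after another through a single site with value $w$. Let $w'$ be the final value of the site and $\mathbf y'$ the list of outgoing carriers. The map $(w,\mathbf y)\mapsto(w',\mathbf y')$ is a bijection of $X^{k+1}$. Form a directed graph on $X^k$ with an edge $\mathbf y\to\mathbf y'$, labelled $w$, for each pair $(w,\mathbf y)$. Every vertex has $|X|$ incoming and $|X|$ outgoing edges. Hence every edge lies on a directed cycle, whose length is at most $|X|^k$.

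Take such a cycle starting with the edge labelled $x$ out of $(y,\dots,y)$, and let $x_1=x,x_2,\dots,x_N$ be its labels. If $k$ carriers equal to $y$ enter this row of sites, each of them leaves with the value $y$. So this pattern satisfies \eqref{eq:helical}, and it describes the first $k$ steps of the state $(x_1,\dots,x_N;y)$. For $1\le t\le k$ we get $x_1(t)=\alpha_y^t(x)\ne x$. The period therefore exceeds $k$.

Suppose next that $\beta_x(y)=\beta_x(\tilde y)=y'$ with $y\ne\tilde y$. Then $\alpha_y(x)\ne\alpha_{\tilde y}(x)$, because $R$ is injective. The first component of $R^{-1}(\,\cdot\,,y')$ sends both of these elements to $x$, so the previous case applies to $R^{-1}$. After reversing the order of the sites, the time evolution for $R^{-1}$ is $H^{-1}$, which has the same periods as $H$. \qed

\subsection{Quotients and translations}

We return to $R_f$. Let $f$ be a solution with a central vector $a$. Reducing all entries modulo $a$ carries trajectories of $H_f$ to trajectories of $H_{\bar f}$.

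\begin{lemma}\label{lem:double}
Let $p$ be the period of a state $z$, and $\bar p$ the period of its reduction. Then $p=\bar p$ or $p=2\bar p$. If all values of $g$ lie in a complement of $\F_2a$, then $p=\bar p$.
\end{lemma}

\begin{proof}
Clearly $\bar p$ divides $p$. By \eqref{eq:central} we have $g(u+a)=g(u)$. So \eqref{eq:increment} gives
\[
H_f(w+\delta)=H_f(w)+\delta\qquad\text{for all }w\in A^{N+1},\ \delta\in(\F_2a)^{N+1}.
\]
Now $H_f^{\bar p}z=z+\delta$ for such a $\delta$, and hence $H_f^{2\bar p}z=z+2\delta=z$. Each entry of $\delta$ is a sum of values of $g$. Under the last hypothesis this forces $\delta=0$.
\end{proof}

The next lemma is the staggered change of variables used for $q=8$ in \cite[Proposition 16]{AT}.

\begin{lemma}\label{lem:odd}
If $N$ is odd, then $H_f^2$ is conjugate to $H_{f_0}^2$.
\end{lemma}

\begin{proof}
Let $C_i$ and $Y$ add $c$ to $x_i$ and to $y$ respectively. Write $R_i$ and $R_i^0$ for the local maps of $f$ and $f_0$. By \eqref{eq:increment} and \eqref{eq:gg0},
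\[
R_i=Y R_i^0\,C_i=C_i\,R_i^0\,Y .
\]
Use the first form for odd $i$ and the second for even $i$. In $R_N\cdots R_1$, all factors $Y$ except the leftmost one cancel in pairs. Moreover $C_i$ commutes with $R_j^0$ for $j\ne i$. Therefore
\[
H_f=Y\,C_{\rm even}\,H_{f_0}\,C_{\rm odd},
\]
where $C_{\rm even}$ and $C_{\rm odd}$ are the products of the $C_i$ over even and odd $i$.

It follows that $C_{\rm odd}H_fC_{\rm odd}^{-1}=ZH_{f_0}$, where $Z$ adds $c$ to all entries. The map $Z$ commutes with $H_{f_0}$ and $Z^2=\id$.
\end{proof}

Long orbits are obtained from pairs of sites which leave the carrier unchanged.

\begin{lemma}\label{lem:pair}
A carrier $y$ which passes through two consecutive sites $(x,x+c)$ leaves with the value $y$. The sites become $(x',x'+c)$, where $x'=y+f(x+y)$.
\end{lemma}

\begin{proof}
Put $b=f(x+y)$. After the first site the carrier is $x+b$. The argument of $f$ at the second site is $b+c$, and
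\[
f(b+c)=f_0^2(x+y+c)=x+y+c .
\]
By \eqref{eq:Rf} the second site becomes $y+b+c$ and the carrier becomes $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:period}}

We begin with the upper bounds.

(1) For $n=0$ there is only one state. Theorem \ref{thm:triangular} and Lemma \ref{lem:double} now show, by induction on $n$, that every period divides $2^n$.

(2) For $n=1$ the only solution fixing $0$ is the identity, and then $H_{f_0}=\id$. The property of fixing $0$ passes to quotients. The same induction therefore gives
\begin{equation}\label{eq:half}
H_{f_0}^{q/2}=\id\qquad\text{for all }n\ge1\text{ and all }N .
\end{equation}
For $n\ge2$ the number $q/2$ is even, and Lemma \ref{lem:odd} yields $H_f^{q/2}=\id$ for odd $N$.

The numbers in (3) and (4) are given by Lemma \ref{lem:count}. It remains to prove the two equivalences.

(3) Let $f$ be a standard cycle. By Lemma \ref{lem:pair}, states of the form
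\[
(x,\,x+c,\,x,\,x+c,\,\dots,\,x,\,x+c\,;\,0)
\]
evolve by $x\mapsto f(x)$. They have period $q$ by Lemma \ref{lem:cycle}.

Conversely, suppose that some state has period $q$. We use induction on $n$. If $n=1$, then $f\ne\id$, so $f$ is the standard cycle.

Let $n\ge2$ and choose a central vector $a$. By Lemma \ref{lem:double} and (1), the reduced state has period $q/2$. So $\bar f$ is the standard cycle of some basis. The first vector of this basis is $\bar f^{-1}(0)=\bar c$, and $\bar f_0$ is its standard involution. Apply Lemma \ref{lem:rigid} with $e_1=c$.

In case (ii), \eqref{eq:gg0} shows that all values of $g$ lie in a complement of $\F_2a$. Then the period is $q/2$ by Lemma \ref{lem:double}, a contradiction. So (i) holds, and $f(u)=f_0(u+e_1)$ is a standard cycle.

(4) Since $q/4$ is even, Lemma \ref{lem:odd} shows that $H_f^{q/4}\ne\id$ if and only if $H_{f_0}^{q/4}\ne\id$. By (2), $H_f$ therefore has a state of period $q/2$ if and only if $H_{f_0}$ has one. We may thus assume $f=f_0$.

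Let $f_0$ be the standard involution of $e_1,\dots,e_n$, and let $A'$ be the span of $e_2,\dots,e_n$. Consider the states
\[
(x,x,\dots,x,\,w\,;\,y),\qquad x,y\in A',\quad w\notin A' .
\]
Apply Lemma \ref{lem:pair} with $c=0$ to the first $N-1$ sites. At the last site $\nu(w+y)=1$. One time step therefore gives a state of the same form, with
\[
x\mapsto y+f_0(x+y),\qquad w\mapsto w+e_2,\qquad y\mapsto y+e_2 .
\]
The quantity $u=x+y+e_2\in A'$ evolves by $u\mapsto f_0(u+e_2)$. This is the standard cycle of $A'$, which has length $q/2$. By \eqref{eq:half}, these states have period exactly $q/2$.

For the converse we prove, for all $n\ge1$, that $f_0$ is a standard involution whenever $H_{f_0}$ has a state of period $2^{n-1}$. For $n=1$, the map $f_0=\id$ is standard.

Let $n\ge2$ and choose a central vector. By Lemma \ref{lem:double} and \eqref{eq:half}, the reduced state has period $2^{n-2}$. So $\bar f_0$ is a standard involution by induction. Case (ii) of Lemma \ref{lem:rigid} would make the two periods equal, by Lemma \ref{lem:double}. Hence case (i) holds. \qed

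\begin{remark}
It is suggested in \cite{AT} that the short periods distinguish the integrable rules from the others. The property in Theorem \ref{thm:period}(1) does not characterize them, because its proof applies to every map of the form \eqref{eq:triangular}. For example,
\[
f(u_1,u_2,u_3)=(u_1,\ u_2+u_1,\ u_3+u_1u_2)
\]
has all periods dividing $8$. It fixes $0$ and is not an involution, so by Lemma \ref{lem:normal} it is not a solution.
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:standard}}\label{app:A}

By Lemma \ref{lem:normal} it suffices to treat $R=R_{s_0}$. If two entries first differ in coordinate $j$, then $R$ adds $e_{j+1}$ to both. If they are equal, $R$ fixes them. In particular the order of the two arguments is irrelevant.

Both sides of \eqref{eq:YBE} fix a triple with three equal entries. For any other triple, let $i$ be the first coordinate in which the entries do not all agree. Two of them, in positions $k$ and $l$, agree in coordinate $i$. The third, in position $m$, differs from them there.

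Let $S$ be the set of triples whose entries have the same first $i$ coordinates as those of the given triple. The three involutions
\[
U=R_{km},\qquad V=R_{lm},\qquad W=R_{kl}
\]
preserve $S$. On $S$, the map $U$ adds $e_{i+1}$ in positions $k,m$, and $V$ adds $e_{i+1}$ in positions $l,m$. So $UV=VU$, and this product adds $e_{i+1}$ in positions $k,l$. It commutes with $W$ by \eqref{eq:increment}.

Hence, on $S$,
\[
UVW=WVU,\qquad VUW=WUV,
\]
and
\[
UWV=UW(UV)U=U(UV)WU=VWU .
\]
Thus the product of $U,V,W$ in any order equals the product in the reverse order. This contains \eqref{eq:YBE}. \qed

\begin{thebibliography}{99}

\bibitem{AT}
A.~Araoka and T.~Tokihiro,
\textit{Integrable cellular automata on finite fields of order $2^n$},
arXiv:2602.17148.

\bibitem{CG}
F.~Chouraqui and E.~Godelle,
\textit{Finite quotients of groups of I-type},
Adv. Math. \textbf{258} (2014), 46--68.

\bibitem{De}
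P.~Dehornoy,
\textit{Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs},
Adv. Math. \textbf{282} (2015), 93--127.

\bibitem{Dr}
V.~G.~Drinfeld,
\textit{On some unsolved problems in quantum group theory},
Lecture Notes in Math. \textbf{1510}, Springer (1992), 1--8.

\bibitem{ESS}
P.~Etingof, T.~Schedler and A.~Soloviev,
\textit{Set-theoretical solutions to the quantum Yang--Baxter equation},
Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{FOY}
K.~Fukuda, M.~Okado and Y.~Yamada,
\textit{Energy functions in box ball systems},
Int. J. Mod. Phys. A \textbf{15} (2000), 1379--1392.

\bibitem{GV}
T.~Gateva-Ivanova and M.~Van den Bergh,
\textit{Semigroups of I-type},
J. Algebra \textbf{206} (1998), 97--112.

\bibitem{GP}
T.~Gombor and B.~Pozsgay,
\textit{Superintegrable cellular automata and dual unitary gates from Yang--Baxter maps},
SciPost Phys. \textbf{12} (2022), 102.

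\bibitem{HKT}
G.~Hatayama, A.~Kuniba and T.~Takagi,
\textit{Soliton cellular automata associated with crystal bases},
Nucl. Phys. B \textbf{577} (2000), 619--645.

\bibitem{LYZ}
J.-H.~Lu, M.~Yan and Y.-C.~Zhu,
\textit{On the set-theoretical Yang--Baxter equation},
Duke Math. J. \textbf{104} (2000), 1--18.

\bibitem{Ru}
W.~Rump,
\textit{A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation},
Adv. Math. \textbf{193} (2005), 40--55.

\bibitem{SV}
Yu.~B.~Suris and A.~P.~Veselov,
\textit{Lax matrices for Yang--Baxter maps},
J. Nonlinear Math. Phys. \textbf{10}, suppl.~2 (2003), 223--230.

\bibitem{TS}
D.~Takahashi and J.~Satsuma,
\textit{A soliton cellular automaton},
J. Phys. Soc. Jpn. \textbf{59} (1990), 3514--3519.

\end{thebibliography}

\end{document}
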